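\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\E}{E}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\Rp}{R_{\mathrm{pure}}}
\newcommand{\Rg}{R_{\mathrm{Gauss}}}
\newcommand{\Rd}{R_{\delta}}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{The Price of Curvature in Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately a Fr\'echet mean can be released under differential privacy. On every Hadamard manifold, and on small balls in positively curved manifolds, we characterize the optimal sample complexity under pure and under Gaussian privacy in terms of a single local entropy function. The constants are universal, and no homogeneity or lower curvature bound is assumed. For approximate privacy on Hadamard manifolds with Ricci curvature bounded below, and polynomially small $\delta$, we obtain bounds that match up to a factor depending only on the dimension. The three notions respond very differently to curvature. For data in a ball of radius $r$ in curvature $-K$, the sample size needed for a useful release grows linearly in $r\sqrt K$ under pure privacy, as its square root under Gaussian privacy, and at most logarithmically under approximate privacy. The upper bounds rest on two new mechanisms. One makes Gaussian queries in tangent spaces chosen by exponential weights, and the other uses a topological centerpoint theorem. We work out the rates for positive definite matrices, hyperbolic spaces and spheres.
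\end{abstract}

\section{Introduction}
Covariance matrices, directions and trees are naturally modeled as points of a curved space, where the basic summary of a sample is its Fr\'echet mean. Reimherr, Bharath and Soto \cite{RBS} began the study of how to release this summary privately. For $n$ points in a ball of radius $r$ in a $d$-dimensional manifold, their Laplace mechanism has error of order $dr/(n\epsilon)$ as the noise scale tends to zero, with a constant that depends on the manifold. As open directions they listed positively curved spaces, Hadamard spaces, the Gaussian mechanism, and concentrated and approximate privacy.

One question underlies these directions: given a space, a sample size and a privacy budget, what is the smallest error that any mechanism can achieve? A comparison with the Euclidean rate does not answer it. Every manifold looks flat at small scales, so such a comparison cannot tell how many records are needed before the flat rate sets in. Nor can it tell whether the curvature factors in a utility bound come from the problem or from the mechanism.

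{\bf Related Literature:} Later mechanisms include a K-norm gradient mechanism \cite{Soto}, a Gaussian mechanism for the flat log-Euclidean metric \cite{Utpala}, Riemannian Gaussian noise \cite{Jiang23}, and noise wrapped from a fixed tangent space \cite{Jiang26}. Chang et al.\ \cite{Chang} use heat diffusion. In negative curvature its privacy bound stays positive however long the diffusion runs, which leads them to add a confining drift. For sectional curvatures in $[-K,0]$, the noisy gradient descent of Han et al.\ \cite{Han} releases the mean with error of order $\frac{r}{n\epsilon}\{d(1+r\sqrt K)\log(1/\delta)\}^{1/2}$. We know of no earlier lower bound, valid for all mechanisms, that reflects the curvature.

We borrow several ideas. Local entropy equations come from minimax estimation \cite{LeCam,YB}. Packing lower bounds and the exponential mechanism are standard \cite{HT,BS,MT}, and packing numbers are used for concentrated privacy of linear queries in \cite{BBNS}. Our Gaussian mechanism combines tangent space noise \cite{Han} with a Bayesian update in the spirit of private multiplicative weights \cite{HR} and stochastic localization \cite{Eldan}. Exponential weights with barycenters appear, without privacy, in \cite{Paris}. Our mechanism for approximate privacy descends from Euclidean mechanisms based on depth \cite{BMNS,Brown,AAS} and from the choosing mechanism \cite{BNS}. Its topological lemma adapts Karasev's central point theorem \cite{Karasev}; see also \cite{Rusciano} for centerpoints on Hadamard manifolds.

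{\bf Contributions:} Let $\sigma=r/(n\epsilon)$, and let $e^{H(s)}$ be the largest number of $s$-separated candidates for the mean in a ball of radius $3s$. Our main result, Theorem \ref{t:main}, says that the optimal error is, up to constants, the largest $s$ that satisfies
\[
\begin{array}{ll}
s\le \sigma H(s) & \text{under pure privacy},\\[2pt]
s\le \sigma \sqrt{H(s)} & \text{under Gaussian or concentrated privacy},\\[2pt]
s\le \sigma \min\{H(s),\log(1/\delta)\} & \text{under approximate privacy}.
\end{array}
\]
The first two statements hold with universal constants on every manifold and ball allowed in \cite{RBS}, and the first also holds on proper, geodesically complete Hadamard spaces. The third holds on Hadamard manifolds for polynomially small $\delta$, with a gap of $d^2$. In general the bounds match for means in the inner half of the data ball. In our examples they match for all datasets.

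The first statement adapts known arguments, while the other two need new mechanisms. The Gaussian one applies to any summary of bounded sensitivity, and it settles the difficulty raised in \cite{RBS} of choosing a tangent space privately. The approximate one reduces the dependence on $r\sqrt K$ from a square root to a logarithm. We also show that on general Hadamard spaces no bound in terms of the dimension alone is possible.

\section{Notation and Background}
We write $\rho$ for the distance on $\mcM$ and $B(x,s)$ for a closed ball. A \emph{Hadamard space} is a complete CAT(0) space \cite{BH}, and a \emph{Hadamard manifold} is a Riemannian one. The letters $c,C$ denote positive universal constants, and $\asymp$ denotes equality up to such constants. The data $D=(x_1,\dots,x_n)$ lie in a public ball $B=B(o,r)$. Throughout we assume the following.

\begin{assumption}\label{a:main}
At least one of the following holds.
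\begin{itemize}
\item[(a)] $\mcM$ is a complete Riemannian manifold with sectional curvatures at most $\kappa\ge0$, and $r<\frac12\min\{\mathrm{inj}\,\mcM,\frac{\pi}{2}\kappa^{-1/2}\}$.
\item[(b)] $\mcM$ is a proper Hadamard space in which every geodesic segment extends to a line.
\end{itemize}
\end{assumption}

Case (a) is the setting of \cite{RBS}. A Hadamard manifold satisfies both cases for every $r$. The Fr\'echet mean of a finitely supported probability measure $p$ is the minimizer of $x\mapsto\sum_zp(z)\rho(x,z)^2$, and $\bar x$ denotes the mean of the empirical measure of $D$. We use three standard facts \cite{Afsari,BH,Sturm}.

\begin{itemize}
\item[(G1)] Each ball $B(o,r')$ with $r'\le r$ is compact and convex. A finitely supported probability measure on it has a unique mean, which lies in that ball.
\item[(G2)] In case (a), $\log_x=\exp_x^{-1}$ is defined on $B$ for $x\in B$, and $\|\log_xy\|=\rho(x,y)$. The mean $m$ of $p$ satisfies $\sum_zp(z)\log_mz=0$. By Rauch's theorem the differential of $\log_x$ has norm at most $\sup_{0<t\le\pi/2}t/\sin t<2$ on $B$, so
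\[
\|\log_xy-\log_xz\|\le2\rho(y,z)\qquad(x,y,z\in B).
\]
\item[(G3)] In case (b), the midpoint $m$ of $x,x'$ satisfies $\rho(m,z)^2\le\frac12\rho(x,z)^2+\frac12\rho(x',z)^2-\frac14\rho(x,x')^2$. The mean is $1$-Lipschitz for the Wasserstein distance $W_1$. Hence the means of two measures $p,p'$ on $B$ are within $2r\,\mathrm{TV}(p,p')$ of each other.
\end{itemize}

Two datasets are adjacent if they differ in one record. A summary $f$ has \emph{sensitivity} $\Delta$ if $\rho(f(D),f(D'))\le\Delta$ for all adjacent $D,D'$. We write $P_D$ for the law of a mechanism's output $\widetilde x$, and we always take $0<\epsilon\le1$.

\begin{definition}
A mechanism is $(\epsilon,\delta)$-DP if $P_D(A)\le e^\epsilon P_{D'}(A)+\delta$ for all adjacent $D,D'$ and measurable $A$. It is $\epsilon$-DP if this holds with $\delta=0$. It is $\epsilon$-GDP (Gaussian DP) if $\Phi^{-1}(P_D(A))\le\Phi^{-1}(P_{D'}(A))+\epsilon$, where $\Phi$ is the standard normal distribution function.
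\end{definition}

Adding $N(0,\tau^2I)$ noise to a vector of sensitivity $\Delta$ is $(\Delta/\tau)$-GDP, and squared GDP parameters add under adaptive composition \cite{DRS}. An $\epsilon$-GDP mechanism is also $\frac{\epsilon^2}2$-zCDP (concentrated DP). This means that the R\'enyi divergence of each order $\alpha>1$ between $P_D$ and $P_{D'}$ is at most $\alpha\epsilon^2/2$. For datasets differing in $k$ records it implies the bound $\alpha k^2\epsilon^2/2$ \cite{BS}.

\section{Local Entropy and Privacy Mechanisms}\label{s:mech}
Fix $\Theta=B(o,r')$ with $0<r'\le r$. Our mechanisms are private on all datasets, and they are accurate whenever the summary lies in $\Theta$. A set is \emph{$s$-separated} if its distinct points are more than $s$ apart. An \emph{$s$-net} is a maximal $s$-separated subset of $\Theta$, so every point of $\Theta$ is within $s$ of it.

\begin{definition}
Let $e^{H(s)}$ be the largest size of an $s$-separated subset of $\Theta\cap B(x,3s)$, over all $x\in\Theta$. For $p=1,2$ and $\tau>0$, the critical radius is
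\[
s_p(\tau)=\sup\{s>0:\ (s/\tau)^p\le H(s)\}.
\]
\end{definition}

By compactness $H$ is finite. By convexity $H(s)\ge\log2$ if $s<\operatorname{diam}\Theta$, and otherwise $H(s)=0$. The next lemma says that entropy grows at most linearly with the scale.

\begin{lemma}\label{l:growth}
If $\Gamma$ is an $s$-net, then $|\Gamma\cap B(x,ms)|\le e^{mH(s)}$ for all $x\in\Theta$ and integers $m\ge1$. Consequently
\begin{equation}\label{e:reg}
H(t)\le \frac{4t}{s}H(s)\quad(t\ge s),\qquad s_2(A\tau)\le4A^2s_2(\tau)\quad(A\ge1).
\end{equation}
\end{lemma}
\begin{proof}
The case $m=1$ is immediate. Let $z\in\Gamma\cap B(x,(m+1)s)$. The segment from $x$ to $z$ contains a point $w$ with $\rho(x,w)\le(m-1)s$ and $\rho(w,z)\le2s$. A net point $z'$ within $s$ of $w$ lies in $B(x,ms)$ and is within $3s$ of $z$. Each $z'$ arises from at most $e^{H(s)}$ points $z$, so the first claim follows by induction.

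A $t$-separated set with $t\ge s$ extends to an $s$-net, which gives $H(t)\le\lceil3t/s\rceil H(s)\le (4t/s)H(s)$. Finally, if $t^2\le A^2\tau^2H(t)$ and $s=t/(4A^2)$, then $\tau^2H(s)\ge\tau^2sH(t)/(4t)\ge s^2$.
\end{proof}

For pure privacy it suffices to run the Laplace mechanism on a net at the critical radius.

\begin{theorem}\label{t:pure}
Let $f$ be a summary with sensitivity $\Delta$, and let $s>s_1(8\Delta/\epsilon)$. There is an $\epsilon$-DP mechanism with $\E\rho(\widetilde x,f(D))^2\le(4s)^2$ whenever $f(D)\in\Theta$.
\end{theorem}
\begin{proof}
Write $H=H(s)$ and $y=f(D)$. If $H=0$, output $o$. Otherwise draw $z$ from an $s$-net with probability proportional to $\exp\{-\epsilon\rho(z,y)/(2\Delta)\}$, which is $\epsilon$-DP \cite{MT}. By the choice of $s$ we have $a:=\epsilon s/(2\Delta)>4H$. If $y\in\Theta$, the normalizing constant is at least $e^{-a}$. For $m\ge2$, Lemma \ref{l:growth} then gives
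\[
P\{ms<\rho(\widetilde x,y)\le(m+1)s\}\le e^{(m+1)H-(m-1)a}\le 2^{5-3m}.
\]
Hence $\E\rho(\widetilde x,y)^2\le s^2\{4+\sum_{m\ge2}(m+1)^22^{5-3m}\}<10s^2$.
\end{proof}

For Gaussian privacy we want to replace $H$ by $\sqrt H$. In negative curvature the exponential map can magnify tangent noise exponentially, so we never map the noise back to $\mcM$. We use it only to reweight a set of candidates, and the mean of the current weights selects the next tangent space.

Assume case (a). The procedure takes a point $y\in B$, a prior $\pi$ with finite support $\Gamma\subset\Theta$, a noise level $\tau$ and a number of rounds $T$. Put $\lambda=1/(T\tau^2)$ and $p_0=\pi$. For $t=0,\dots,T-1$:
\begin{enumerate}
\item let $m_t$ be the mean of $p_t$, and write $v_t=\log_{m_t}$;
\item observe $Z_t=v_t(y)+\lambda^{-1/2}\xi_t$, where $\xi_t$ is a fresh standard Gaussian vector in $T_{m_t}\mcM$;
\item set $p_{t+1}(z)\propto p_t(z)\exp\{\lambda\langle Z_t,v_t(z)\rangle-\lambda\|v_t(z)\|^2/2\}$.
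\end{enumerate}
The output is $\widetilde x=m_t$ for a uniformly random index $t\in\{0,\dots,T-1\}$. It satisfies an oracle inequality in which neither the dimension nor the curvature appears.

\begin{proposition}\label{p:oracle}
If $y=f(D)$ for a $B$-valued summary $f$ with sensitivity $\Delta$, the procedure is $(2\Delta/\tau)$-GDP. For every $y\in B$ and $z\in\Gamma$,
\[
\E\rho(\widetilde x,y)^2\le4\rho(z,y)^2+2\tau^2\log\frac1{\pi(z)}+\frac{16r^4}{T\tau^2}.
\]
\end{proposition}
\begin{proof}
Identify the tangent spaces over $B$ with $\mbR^d$ by a fixed orthonormal frame. The point $m_t$ is a function of the earlier observations, and by (G2) the query $v_t(f(D))$ has sensitivity $2\Delta$. Composition gives the GDP parameter $2\Delta\sqrt{\lambda T}=2\Delta/\tau$.

Let $S_t$ be the normalizing constant in step 3, and let $\E_t$ denote expectation given the earlier rounds. By Jensen's inequality and the Gaussian moment generating function,
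\[
\E_t\log S_t\le\log \E_t S_t=\log\sum_{w\in\Gamma}p_t(w)e^{\lambda\langle v_t(y),v_t(w)\rangle}.
\]
Because $m_t$ is the mean of $p_t$, the variable $\langle v_t(y),v_t(w)\rangle$ has mean zero under $w\sim p_t$. It lies in $[-4r^2,4r^2]$, so Hoeffding's lemma gives $\E_t\log S_t\le8\lambda^2r^4$. Therefore
\begin{align*}
\E_t\log\frac{p_{t+1}(z)}{p_t(z)}
&\ge\frac\lambda2\left\{\|v_t(y)\|^2-\|v_t(y)-v_t(z)\|^2\right\}-8\lambda^2r^4\\
&\ge\frac\lambda2\left\{\rho(m_t,y)^2-4\rho(z,y)^2\right\}-8\lambda^2r^4.
\end{align*}
Take expectations and sum over $t$. The left side telescopes to at most $\log(1/\pi(z))$. Multiplying by $2/(\lambda T)=2\tau^2$ gives the claim.
\end{proof}

A uniform prior would pay for the entropy of all of $\Theta$. To pay only for the local entropy, we repeat the procedure with decreasing noise and center each prior at the previous output.

\begin{theorem}\label{t:gauss}
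Assume case (a). Let $f$ be a $B$-valued summary with sensitivity $\Delta$, and let $s>s_2(2\Delta/\epsilon)$. There is an $\epsilon$-GDP mechanism with $\E\rho(\widetilde x,f(D))^2\le(18s)^2$ whenever $f(D)\in\Theta$.
\end{theorem}
\begin{proof}
Write $H=H(s)$, $y=f(D)$ and $\tau=2\Delta/\epsilon$, so that $\tau^2H\le s^2$. As before, we may assume $H\ge\log2$. Fix an $s$-net $\Gamma$, and for $x\in\Theta$ define the prior $\pi_x(z)\propto e^{-2H\rho(x,z)/s}$ on $\Gamma$. By Lemma \ref{l:growth} its normalizing constant is at most
\[
\sum_{m\ge1}e^{mH}e^{-2(m-1)H}=\frac{e^H}{1-e^{-H}}\le e^{2H}.
\]

Choose an integer $J\ge1$ with $2^Js\ge r$, and put $X_J=o$. For $j=J-1,\dots,0$, let $X_j$ be the output of the procedure with prior $\pi_{X_{j+1}}$ and noise level $\tau_j$, where $\tau_j^2=2^{j+1}\tau^2$. In each stage take $T\ge16r^4/(s\tau)^2$ rounds. Release $\widetilde x=X_0$. The mechanism is $\epsilon$-GDP because $\sum_j(2\Delta/\tau_j)^2\le\epsilon^2$.

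Suppose $y\in\Theta$, and take $z\in\Gamma$ within $s$ of $y$. Then $\log(1/\pi_x(z))\le2H\{2+\rho(x,y)/s\}$. Put $u_j=\{\E\rho(X_j,y)^2\}^{1/2}/s$. Applying Proposition \ref{p:oracle} conditionally on $X_{j+1}$ and then taking expectations, we get
\[
u_j^2\le5+2^{j+3}(2+u_{j+1}).
\]
We have $u_J\le2^J$. If $u_{j+1}\le18\cdot2^{j+1}$, then $u_j^2\le(5+16+288)4^j\le(18\cdot2^j)^2$. Hence $u_0\le18$.
\end{proof}

\section{Optimal Private Fr\'echet Means}
To apply these mechanisms we need a sensitivity bound with a universal constant. The following one is proved in the Supplemental. Sharp contraction inequalities in positive curvature can be found in \cite{Schotz}.

\begin{lemma}\label{l:sens}
The Fr\'echet mean has sensitivity $8r/n$ on $B^n$.
\end{lemma}

Approximate privacy allows the set of possible outputs to depend on the data. We exploit this through a substitute for the convex hull. For nonempty $I\subset[n]$ define
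\[
C_D(I)=\{x\in B:\ \text{no }w\in B\text{ has }\rho(w,x_i)<\rho(x,x_i)\text{ for all }i\in I\},
\]
and put $C_D(\emptyset)=\emptyset$. This set increases with $I$, and it contains every weighted mean of $(x_i)_{i\in I}$. The next two lemmas show, with no lower bound on the curvature, that it is small and that it has a deep point near $\bar x$. In both we assume case (b) and that $B$ has covering dimension at most $d$.

\begin{lemma}\label{l:cover}
For $0<\eta\le r$, the set $C_D([n])$ is a union of at most $(9nr^2/\eta^2)^{d+1}$ sets of diameter at most $\eta$.
\end{lemma}
\begin{proof}
Helly's theorem holds in $B$: if finitely many convex sets have empty intersection, then so do at most $d+1$ of them \cite[Theorem 1.1]{Ivanov}. Applying it to the sets $\{w\in B:\rho(w,x_i)<\rho(x,x_i)\}$ shows that $C_D([n])$ is the union of the $C_D(I)$ with $1\le|I|\le d+1$. There are at most $n^{d+1}$ such $I$.

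Fix one of them. Partition $[0,4r^2]$ into at most $9r^2/\eta^2$ intervals of length at most $\eta^2/2$. Classify $x\in C_D(I)$ by the intervals that contain $\rho(x,x_i)^2$, $i\in I$. If $x,x'$ were in one class and $\rho(x,x')>\eta$, then by (G3) their midpoint would be strictly closer than $x$ to every $x_i$, $i\in I$. This contradicts $x\in C_D(I)$.
\end{proof}

\begin{lemma}\label{l:deep}
Let $k\ge1$ be an integer with $m:=(d+1)k<n$. There is a point $x^*$ with $\rho(x^*,\bar x)\le2rm/n$ that lies in $C_D([n]\setminus S)$ for every $S\subset[n]$ with $|S|\le k$.
\end{lemma}
\begin{proof}
Let $Y$ be the $m$-skeleton of the cube $[-1,1]^n$, so that each $a\in Y$ has at least $n-m$ coordinates equal to $\pm1$. Let $b(a)$ be the mean of the data with weights $|a_i|/\|a\|_1$. At least $n-m$ of these weights are at least $1/n$. By (G3), the map $b:Y\to B$ is continuous and $\rho(b(a),\bar x)\le2rm/n$. Clearly $b(-a)=b(a)$.

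For $|S|=k$, let $a_S\in\mbR^k$ be the restriction of $a$ to $S$. The set $E_S=\{b(a):a\in Y,\ a_S=0\}$ is compact and contained in $C_D([n]\setminus S)$. It suffices to show that the sets $E_S$ have a common point.

Suppose they do not. Then the sets $B\setminus E_S$ form a finite open cover of $B$. By Ostrand's theorem \cite{Ostrand}, $B$ is covered by open sets $V_{j,S}\subset B\setminus E_S$, $j=0,\dots,d$, such that for each fixed $j$ the sets $V_{j,S}$ are pairwise disjoint. Let $\phi_{j,S}$ be a subordinate partition of unity, and define $g=(g_0,\dots,g_d):Y\to\mbR^m$ by
\[
g_j(a)=\sum_{|S|=k}\phi_{j,S}(b(a))\,a_S .
\]
This map is continuous and odd. For each $a$ there is a pair $(j,S)$ with $\phi_{j,S}(b(a))>0$. All other terms of $g_j(a)$ then vanish, and $a_S\ne0$ because $b(a)\notin E_S$. So $g$ has no zero.

As the $m$-skeleton of a contractible complex, $Y$ is $(m-1)$-connected. Hence for $i\le m$ any continuous odd map $\mathbb S^{i-1}\to Y$ extends over the upper hemisphere of $\mathbb S^i$, and then by oddness over $\mathbb S^i$. Starting from two opposite vertices, we obtain a continuous odd map $\mathbb S^m\to Y$. Its composition with $g$ is an odd map $\mathbb S^m\to\mbR^m$ with no zero, which contradicts the Borsuk--Ulam theorem.
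\end{proof}

These lemmas give a mechanism that uses the entropy at only one scale $\eta$. That scale can be taken far below the final error, at a cost logarithmic in $1/\eta$.

\begin{theorem}\label{t:approx}
Assume case (b), let $B$ have covering dimension at most $d$, and compute $H$ with $\Theta=B$. For $0<\eta\le r$ and $0<\delta<1$ put
\[
N=e^{H(\eta)}(9nr^2/\eta^2)^{d+1},\qquad k=\left\lceil\frac2\epsilon\log\frac{5N}{\delta}\right\rceil .
\]
There is an $(\epsilon,\delta)$-DP mechanism with $\rho(\widetilde x,\bar x)\le\eta+2(d+2)kr/n$ almost surely, for every $D\in B^n$. In particular, on a $d$-dimensional Hadamard manifold with $\mathrm{Ric}\ge-(d-1)K$, $K\ge0$, one can achieve
\begin{equation}\label{e:approx}
\rho(\widetilde x,\bar x)\le C\,\frac{dr}{n\epsilon}\left\{d\log(2n+r\sqrt K)+\log\frac1\delta\right\}.
\end{equation}
\end{theorem}
\begin{proof}
If $(d+1)k\ge n$, output $o$. Otherwise fix an $\eta$-net $\Gamma$ and put $\Delta=2r/n$. For $z\in\Gamma$ define
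\begin{align*}
\mathrm{depth}_D(z)&=\min\{|S|:\ B(z,\eta)\cap C_D([n]\setminus S)=\emptyset\},\\
q_D(z)&=\min\left\{\mathrm{depth}_D(z),\ (d+2)k-\frac{\rho(z,\bar x)-\eta}{\Delta}\right\}.
\end{align*}
Release $z$ with probability proportional to $w_D(z)=e^{\epsilon q_D(z)/2}\,\mathbf 1\{q_D(z)>0\}$. Every $z$ with $q_D(z)>0$ satisfies the error bound. The score has three further properties.

First, it has sensitivity one. If $D,D'$ differ in record $i$ and $S$ is admissible in the definition of $\mathrm{depth}_D(z)$, then $S\cup\{i\}$ is admissible for $D'$. Also $\bar x$ moves by at most $\Delta$, by (G3).

Second, at most $N$ points have a positive score. Such a point is within $\eta$ of one of the sets in Lemma \ref{l:cover}. The net points within $\eta$ of one such set lie in a ball of radius $2\eta$ centered in $B$, so there are at most $e^{H(\eta)}$ of them.

Third, a net point within $\eta$ of the point $x^*$ of Lemma \ref{l:deep} has score at least $k$. Hence $W_D:=w_D(\Gamma)\ge e^{\epsilon k/2}\ge5N/\delta$, and in particular the mechanism is well defined.

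Now let $D,D'$ be adjacent. We have $w_D(z)\le e^{\epsilon/2}w_{D'}(z)$ unless $q_D(z)>0\ge q_{D'}(z)$, in which case $w_D(z)\le e^{\epsilon/2}$. Thus $w_D(A)\le e^{\epsilon/2}\{w_{D'}(A)+N\}$ for all $A\subset\Gamma$. Exchanging $D$ and $D'$ gives $W_{D'}/W_D\le e^{\epsilon/2}(1+\delta/5)$. Therefore
\[
P_D(A)\le e^{\epsilon/2}\left\{P_{D'}(A)\frac{W_{D'}}{W_D}+\frac\delta5\right\}
\le e^\epsilon P_{D'}(A)+(e^\epsilon+e^{\epsilon/2})\frac\delta5\le e^\epsilon P_{D'}(A)+\delta .
\]

For \eqref{e:approx}, consider an $s$-separated subset of $B(x,3s)$. The balls of radius $s/2$ about its points are disjoint, and they all lie within $13s/2$ of the center of the one with least volume. The Bishop--Gromov inequality gives
\begin{equation}\label{e:BG}
H(s)\le d\log13+6(d-1)\sqrt K\,s .
\end{equation}
With $\eta=r/(n+r\sqrt K)$ we get $\eta\le r/n$, $H(\eta)\le9d$ and $\log N\le Cd\log(2n+r\sqrt K)$.
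\end{proof}

We prove the lower bounds for all notions of privacy at once. Set $(p,\ell)=(1,\infty)$ for $\epsilon$-DP, $(p,\ell)=(2,\infty)$ for $\epsilon$-GDP and $\frac{\epsilon^2}2$-zCDP, and $(p,\ell)=(1,\log(\epsilon/\delta))$ for $(\epsilon,\delta)$-DP. If $D,D'$ differ in at most $k$ records, then
\begin{equation}\label{e:group}
P_D(A)^p\le e^{(k\epsilon)^p}\{P_{D'}(A)+e^{-\ell}\}.
\end{equation}
For $p=1$ this follows by iterating the definition. For $p=2$ it follows from the Cauchy--Schwarz inequality and the bound on the R\'enyi divergence of order two. From now on $\sigma=r/(n\epsilon)$.

\begin{theorem}\label{t:lower}
Let $r'\le r/2$ and $\ell\ge\log4$. Suppose $s>0$ satisfies $(12s/\sigma)^p\le G:=\min\{H(s),\ell\}$. For every mechanism satisfying \eqref{e:group} there is a dataset $D\in B^n$ with $\bar x\in\Theta$ and $\E\rho(\widetilde x,\bar x)^2\ge(s/30)^2$.
\end{theorem}
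\begin{proof}
Let $x,y\in\Theta$, and let $k\ge2n\rho(x,y)/r$ be a positive integer. We claim that some dataset with mean $y$ differs from $(x,\dots,x)$ in at most $k$ records. If $k\ge n$ or $x=y$, take $n$ copies of $y$. Otherwise extend the geodesic from $x$ through $y$ to a point $z$ with $\rho(x,z)=n\rho(x,y)/k\le r/2$. Assumption \ref{a:main} allows this, and $z\in B$. By the triangle inequality $y$ minimizes $(n-k)\rho(\cdot,x)^2+k\rho(\cdot,z)^2$. So we may take $n-k$ copies of $x$ and $k$ copies of $z$.

Suppose first that $G\ge9$. Take $e^{H(s)}$ points $y_i\in\Theta\cap B(x,3s)$ that are $s$-separated, with $x\in\Theta$. Let $D_i$ be the datasets given by the claim with $k=\lceil6ns/r\rceil$, and let $D_0=(x,\dots,x)$. Then $k\epsilon\le G^{1/p}/2+1$, so $(k\epsilon)^p\le G/2+2$. The balls $A_i=B(y_i,s/2)$ are disjoint, so $P_{D_0}(A_i)\le e^{-H(s)}$ for some $i$. If the root mean squared error at this $D_i$ were at most $s/3$, Markov's inequality would give $P_{D_i}(A_i)\ge1/2$. Then \eqref{e:group} would give $1/4\le2e^{2-G/2}$, which is false for $G\ge9$.

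Suppose next that $G<9$. Then $s\le3\sigma/4$, and $s\le2r'$ because $H(s)>0$. Hence $t:=\min\{\sigma/4,r'\}\ge s/3$. Choose $y\in\Theta$ with $\rho(o,y)=t$. The claim with $k=\lfloor1/\epsilon\rfloor\ge1/(2\epsilon)$ gives a dataset $D$ with mean $y$ that differs from $D_0=(o,\dots,o)$ in at most $k$ records. Let $A=B(y,t/2)$. If the root mean squared error were at most $t/10$ at both datasets, then $P_D(A)\ge0.96$ and $P_{D_0}(A)\le0.04$. Then \eqref{e:group} would give $0.96^2\le e\,(0.04+0.25)$, which is false.
\end{proof}

We can now state the main result. Let $\Rp$, $\Rg$ and $\Rd$ denote the minimax error
\[
\inf_{\text{mechanisms}}\ \ \sup_{D\in B^n:\ \bar x\in\Theta}\ \{\E\rho(\widetilde x,\bar x)^2\}^{1/2}
\]
over $\epsilon$-DP, $\epsilon$-GDP and $(\epsilon,\delta)$-DP mechanisms on $B^n$, respectively.

\begin{theorem}[Main theorem]\label{t:main}
Let $\Theta=B(o,r')$ with $r'\le r/2$.
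\begin{itemize}
\item[(i)] In both cases of Assumption \ref{a:main},
\[
\tfrac1{30}\,s_1(\sigma/12)\le\Rp\le4\,s_1(64\sigma).
\]
\item[(ii)] In case (a), and so on every Hadamard manifold,
\[
\Rg\asymp s_2(\sigma).
\]
The same holds with $\frac{\epsilon^2}2$-zCDP in place of $\epsilon$-GDP.
\item[(iii)] Let $\mcM$ be a $d$-dimensional Hadamard manifold with $\mathrm{Ric}\ge-(d-1)K$. If $n\epsilon\ge1$ and $0<\delta\le(2n+r\sqrt K)^{-2}$, then
\[
c\min\{s_1(\sigma/48),\ \sigma\log(1/\delta)\}\le\Rd\le C\min\{s_1(64\sigma),\ d^2\sigma\log(1/\delta)\}.
\]
\end{itemize}
The upper bounds hold for every $r'\le r$.
\end{theorem}
\begin{proof}
Part (i) follows from Lemma \ref{l:sens} and Theorems \ref{t:pure} and \ref{t:lower}. In the same way Theorems \ref{t:gauss} and \ref{t:lower} give $\frac1{30}s_2(\sigma/12)\le\Rg\le18s_2(16\sigma)$, for GDP and for zCDP. Part (ii) then follows from \eqref{e:reg}.

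The upper bound in (iii) combines (i) with \eqref{e:approx}. For the lower bound, the assumptions give $\ell=\log(\epsilon/\delta)\ge\max\{\log4,\frac12\log(1/\delta)\}$. Take any $t>0$ with $t\le\sigma H(t)/48$, and put $s=\min\{t,\sigma\ell/12\}$. By \eqref{e:reg}, $H(s)\ge sH(t)/(4t)\ge12s/\sigma$. Theorem \ref{t:lower} gives $\Rd\ge s/30$, and we take the supremum over $t$.
\end{proof}

The constants inside $s_1$ amount to a universal factor in the sample size. They cannot be moved outside, because $\Rp$ can jump, as the next section shows. Taking $r'=r$ gives the worst case over all datasets. That error lies between the lower bound for $r'=r/2$ and the upper bound for $r'=r$.

Theorem \ref{t:approx} might suggest that the dimension alone controls the error under approximate privacy. On Hadamard spaces it does not. The following result is proved in the Supplemental.

\begin{proposition}\label{p:imposs}
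Let $\epsilon<1/4$, $n\ge1$ and $\delta\le1/(50n^2)$. There is a two-dimensional polyhedral space satisfying case (b), and a ball $B$ in it, such that $\Rd\ge r/6$ for $\Theta=B$.
\end{proposition}

\section{Examples}
In this section the minimax errors are taken over all datasets in $B^n$. On a homogeneous manifold, let $V(s)$ be the volume of a ball of radius $s$. The usual packing and covering arguments give
\begin{equation}\label{e:vol}
e^{H(s)}\le\frac{V(7s/2)}{V(s/2)}\quad\text{for all }s,\qquad e^{H(s)}\ge\frac{V(3s)}{V(s)}\quad\text{for }3s\le r'.
\end{equation}

\subsection{Positive definite matrices and hyperbolic spaces}
We treat two families. One is hyperbolic space of dimension $d\ge2$ and curvature $-K$, for which we put $h=(d-1)\sqrt K$. The other is the space $\mathbb P(k)$ of $k\times k$ positive definite matrices, $k\ge2$, with the affine invariant metric $\langle u,v\rangle_x=\mathrm{Tr}(x^{-1}ux^{-1}v)$. There $d=k(k+1)/2$, one may take $K=1/2$, and we put $h=\{k(k^2-1)/12\}^{1/2}$. In both families $h$ is the exponential growth rate of the volume.

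\begin{corollary}\label{c:sym}
On these spaces,
\[
\Rg\asymp\min\{r,\ \sqrt d\,\sigma+h\sigma^2\},\qquad
\Rp\asymp\begin{cases}\min\{r,d\sigma\}&\text{if }h\sigma\le c,\\ r&\text{if }h\sigma\ge C.\end{cases}
\]
If $h\sigma\ge C$ and $n,\delta$ are as in Theorem \ref{t:main}(iii), then $c\min\{r,\sigma\log\frac1\delta\}\le\Rd\le Cd^2\sigma\log\frac1\delta$.
\end{corollary}
\begin{proof}
In normal coordinates the volume density is $J(v)=\prod_i\psi(a_i(v))$, with at most $d$ factors, where $\psi(a)=\sinh(a)/a$. In hyperbolic space there are $d-1$ factors, each with $a_i(v)=\sqrt K\|v\|$. In $\mathbb P(k)$ the arguments are $(\lambda_i-\lambda_j)/2$ for $i<j$, where $\lambda_1\ge\dots\ge\lambda_k$ are the eigenvalues of $v$ \cite{Said}.

The function $A=\sum_ia_i$ is positively homogeneous and $h$-Lipschitz, and $A(u)=h$ for some unit vector $u$. For $\mathbb P(k)$ this follows from $A(v)=\frac12\sum_i(k+1-2i)\lambda_i$ and the Hoffman--Wielandt inequality. The derivative $(\log\psi)'(a)=\coth a-1/a$ lies in $[0,1]$ and is at least $1/2$ for $a\ge2$. Hence
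\[
J(v)\le J(3v),\qquad J(7v)\le e^{6A(v)}J(v),\qquad e^{A(v)/2-d}\le J(v)\le e^{A(v)}.
\]
The first inequality gives $V(3s)/V(s)\ge3^d$, and the second gives $V(7s/2)/V(s/2)\le7^de^{3hs}$. On the ball of radius $s/4$ about $11su/4$ we have $A\ge5hs/2$, so the third gives $V(3s)/V(s)\ge(4e)^{-d}e^{hs/4}$.

By \eqref{e:vol}, $H(s)\le C(d+hs)$ for all $s$ when $r'=r$, and $H(s)\ge c(d+hs)$ for $s\le r/6$ when $r'=r/2$. Substituting these bounds in Theorem \ref{t:main} proves the claims.
\end{proof}

The Laplace density on the whole space ceases to be integrable once its scale exceeds $1/h$. Corollary \ref{c:sym} shows that this threshold belongs to the problem. When $h\sigma\ge C$, no purely private mechanism improves on the constant output $o$ by more than a universal factor. On $\mathbb P(k)$, the sample size needed for error $\alpha\le cr$ is of order
\[
\frac r\epsilon\left(\frac{k^2}\alpha+k^{3/2}\right)\ \text{under pure privacy},\qquad
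\frac r\epsilon\left(\frac{k}\alpha+\frac{k^{3/4}}{\sqrt\alpha}\right)\ \text{under Gaussian privacy}.
\]

In hyperbolic space, fix $d$, let $r\sqrt K\ge2$, and ask for an error that is a small fixed fraction of $r$. The required sample size is of order $r\sqrt K/\epsilon$ under pure privacy and $(r\sqrt K)^{1/2}/\epsilon$ under Gaussian privacy. Under approximate privacy, \eqref{e:approx} shows that $O(\epsilon^{-1}\log\{r\sqrt K/(\epsilon\delta)\})$ records suffice. A mechanism whose privacy is derived from concentrated privacy, such as gradient descent with Gaussian noise, is therefore exponentially far from optimal in this regime.

\subsection{Spheres}
Consider the $d$-sphere of curvature $\kappa$, with $r<\pi/(4\sqrt\kappa)$. The Bishop--Gromov inequality and \eqref{e:vol} give $H(s)\le d\log7$. In normal coordinates at $o$, the volume density on $B$ lies between $0.9^{d}$ and $1$. Hence $H(s)\ge d\log2.7$ for $3s\le r'$, and Theorem \ref{t:main} yields
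\[
\Rp\asymp\min\{r,d\sigma\},\qquad\Rg\asymp\min\{r,\sqrt d\,\sigma\}.
\]
So the flat rates are the true ones here, at every sample size and uniformly over the radii allowed in \cite{RBS}.

\section{Conclusions and Future Work}
The geometry enters the optimal error of a private Fr\'echet mean through the local entropy at the scale of that error. Under Assumption \ref{a:main}, positive curvature costs only a constant. Negative curvature has a real cost, and its size depends strongly on the notion of privacy.

Several questions remain open. Our mechanisms use nets whose size can be exponential, so the results concern sample complexity and not running time. In Theorem \ref{t:main}(iii) we have not determined the dependence on $d$, or the rate for larger $\delta$. We do not know whether the logarithm of the curvature in \eqref{e:approx} can be removed on manifolds, although Proposition \ref{p:imposs} shows that a proof would have to use more than the CAT(0) inequality and the dimension. Finally, Proposition \ref{p:oracle} uses the linear structure of tangent spaces, so the optimal Gaussian rate on singular Hadamard spaces is still unknown.

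\begin{thebibliography}{99}\small
\bibitem{Afsari} B. Afsari. Riemannian $L^p$ center of mass: existence, uniqueness, and convexity. \emph{Proc. Amer. Math. Soc.} 139, 2011.
\bibitem{AAS} M. Afzali, H. Ashtiani and A. Smith. Private evaluation of high-dimensional functions. arXiv:2610.24477, 2026.
\bibitem{BMNS} A. Beimel, S. Moran, K. Nissim and U. Stemmer. Private center points and learning of halfspaces. \emph{COLT}, 2019.
\bibitem{BNS} A. Beimel, K. Nissim and U. Stemmer. Private learning and sanitization: pure vs.\ approximate differential privacy. \emph{RANDOM}, 2013.
\bibitem{BBNS} J. B{\l}asiok, M. Bun, A. Nikolov and T. Steinke. Towards instance-optimal private query release. \emph{SODA}, 2019.
\bibitem{BH} M. Bridson and A. Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.
\bibitem{Brown} G. Brown, M. Gaboardi, A. Smith, J. Ullman and L. Zakynthinou. Covariance-aware private mean estimation without private covariance estimation. \emph{NeurIPS}, 2021.
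\bibitem{BNSV} M. Bun, K. Nissim, U. Stemmer and S. Vadhan. Differentially private release and learning of threshold functions. \emph{FOCS}, 2015.
\bibitem{BS} M. Bun and T. Steinke. Concentrated differential privacy: simplifications, extensions, and lower bounds. \emph{TCC}, 2016.
\bibitem{Chang} X. Chang, Y. Jiang, C. Mostajeran and Q. Hu. Geometric R\'enyi differential privacy: Ricci curvature characterized by heat diffusion mechanisms. arXiv:2604.20761, 2026.
\bibitem{DRS} J. Dong, A. Roth and W. Su. Gaussian differential privacy. \emph{J. R. Stat. Soc. B} 84, 2022.
\bibitem{Eldan} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23, 2013.
\bibitem{Han} A. Han, B. Mishra, P. Jawanpuria and J. Gao. Differentially private Riemannian optimization. arXiv:2205.09494, 2022.
\bibitem{HR} M. Hardt and G. Rothblum. A multiplicative weights mechanism for privacy-preserving data analysis. \emph{FOCS}, 2010.
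\bibitem{HT} M. Hardt and K. Talwar. On the geometry of differential privacy. \emph{STOC}, 2010.
\bibitem{Ivanov} S. Ivanov. On Helly's theorem in geodesic spaces. arXiv:1401.6654, 2014.
\bibitem{Jiang26} Y. Jiang, X. Chang, L. Ding, L. Kong and B. Jiang. Exponential-wrapped mechanisms: differential privacy on Hadamard manifolds made practical. \emph{ICLR}, 2026.
\bibitem{Jiang23} Y. Jiang, X. Chang, Y. Liu, L. Ding, L. Kong and B. Jiang. Gaussian differential privacy on Riemannian manifolds. \emph{NeurIPS}, 2023.
\bibitem{Karasev} R. Karasev. A topological central point theorem. \emph{Topology Appl.} 159, 2012.
\bibitem{Kondo} T. Kondo. CAT(0) spaces and expanders. \emph{Math. Z.} 271, 2012.
\bibitem{LeCam} L. Le Cam. Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.} 1, 1973.
\bibitem{MT} F. McSherry and K. Talwar. Mechanism design via differential privacy. \emph{FOCS}, 2007.
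\bibitem{Ostrand} P. Ostrand. Covering dimension in general spaces. \emph{General Topology Appl.} 1, 1971.
\bibitem{Paris} Q. Paris. The exponentially weighted average forecaster in geodesic spaces of non-positive curvature. arXiv:2002.00852, 2020.
\bibitem{RBS} M. Reimherr, K. Bharath and C. Soto. Differential privacy over Riemannian manifolds. \emph{NeurIPS}, 2021.
\bibitem{Rusciano} A. Rusciano. A Riemannian corollary of Helly's theorem. arXiv preprint, 2018.
\bibitem{Said} S. Said, L. Bombrun, Y. Berthoumieu and J. Manton. Riemannian Gaussian distributions on the space of symmetric positive definite matrices. \emph{IEEE Trans. Inform. Theory} 63, 2017.
\bibitem{Schotz} C. Sch\"otz. Weighted power Fr\'echet means in metric spaces with curvature bounded above. arXiv:2610.00501, 2026.
\bibitem{Soto} C. Soto, K. Bharath, M. Reimherr and A. Slavkovi\'c. Shape and structure preserving differential privacy. \emph{NeurIPS}, 2022.
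\bibitem{Sturm} K.-T. Sturm. Probability measures on metric spaces of nonpositive curvature. \emph{Contemp. Math.} 338, 2003.
\bibitem{Utpala} S. Utpala, P. Vepakomma and N. Miolane. Differentially private Fr\'echet mean on the manifold of symmetric positive definite (SPD) matrices with log-Euclidean metric. arXiv:2208.04245, 2022.
\bibitem{YB} Y. Yang and A. Barron. Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27, 1999.
\end{thebibliography}

\appendix
\section*{Supplemental to \emph{The Price of Curvature in Differential Privacy}}

\section{A Uniform Bound on the Sensitivity}
\begin{proof}[Proof of Lemma \ref{l:sens}]
Case (b) follows from (G3). For $n<4$ the bound exceeds the diameter of $B$. So assume case (a) and $n\ge4$, and put $F_D(x)=\frac1{2n}\sum_i\rho(x,x_i)^2$.

By Hessian comparison, the Hessian of $\frac12\rho(\cdot,x_i)^2$ at $x\in B$ is at least $t\cot t$, where $t=\sqrt\kappa\,\rho(x,x_i)\le\pi/2$. The function $(1-t\cot t)/t^2$ has nonnegative Taylor coefficients, so it is at most its value $4/\pi^2$ at $t=\pi/2$. Since $\kappa r^2\le\pi^2/16$, it follows that
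\[
\operatorname{Hess}F_D\ge1-\frac{8\kappa}{\pi^2}F_D\ge1-\frac{F_D}{2r^2}\ge0\quad\text{on }B.
\]
Let $D'$ be adjacent to $D$, with mean $\bar x'$. Then $F_D(\bar x)\le F_D(o)\le r^2/2$, and $F_D(\bar x')\le F_{D'}(\bar x')+2r^2/n\le r^2$. By convexity $F_D\le r^2$ on the segment from $\bar x$ to $\bar x'$, so the Hessian is at least $1/2$ there. Consequently
\[
\tfrac12\rho(\bar x,\bar x')\le\|\nabla F_D(\bar x')\|=\|\nabla F_D(\bar x')-\nabla F_{D'}(\bar x')\|\le4r/n.\qedhere
\]
\end{proof}

\section{Dimension Alone Does Not Suffice}
\begin{proof}[Proof of Proposition \ref{p:imposs}]
We use the interior point lower bound of \cite{BNSV}. For $\epsilon<1/4$ and $\delta\le1/(50n^2)$, it provides an integer $L$ with the following property. No $(\epsilon,\delta)$-DP algorithm can, for every input $(j_1,\dots,j_n)\in\{0,\dots,L\}^n$, return an integer in $[\min_ij_i,\max_ij_i]$ with probability at least $3/4$.

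Take a finite connected $17$-regular graph of girth at least $64L$, and give each edge length $\pi/(32L)$. Every cycle has length at least $2\pi$, so the Euclidean cone $\mcM$ over the graph is CAT(0) \cite[II.3.14]{BH}. Such cones were also used in \cite{Kondo}. This one is two-dimensional and satisfies case (b). Let $o$ be its apex and let $r=1$. Suppose that an $(\epsilon,\delta)$-DP mechanism has root mean squared error at most $1/6$ on every dataset.

Choose a uniformly random nonbacktracking path $v_0,\dots,v_L$ in the graph, independently of the input. Let $x_i$ be the point at distance one from $o$ in direction $v_{j_i}$, and run the mechanism on these points. Return the index of a path vertex nearest to the direction $w$ of $\widetilde x$, or any index if $\widetilde x=o$. This algorithm is $(\epsilon,\delta)$-DP.

Let $S$ be the subpath from index $\min_ij_i$ to index $\max_ij_i$. The cone over $S$ is a convex flat sector of angle at most $\pi/32$. Hence $\bar x$ lies in it and $\rho(o,\bar x)\ge\cos(\pi/64)$. With probability at least $8/9$ we have $\rho(\widetilde x,\bar x)\le1/2$. In that event $\widetilde x\ne o$ and $w$ is within $\pi/4$ of $S$. Then $w$ and the whole path lie in the open ball of radius $\pi/2$ about $v_0$ in the graph, which is a convex tree.

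In this tree, the path vertex nearest to $w$ belongs to $S$, unless the geodesic from $S$ to $w$ starts along one of the at most two path edges that adjoin $S$. Given $S$, the output $\widetilde x$ is independent of those edges, and each of them is uniform among at least $16$ choices. So the exception has probability at most $1/8$. The algorithm therefore succeeds with probability at least $8/9-1/8>3/4$, a contradiction.
\end{proof}

\end{document}
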